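\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bE}{{\mathbb{E}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{The range of the noncommutative Stein inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs $(p,q)$ for which Stein's inequality for $\ell_q$-sums
holds in noncommutative $L_p$-spaces. When it fails and $p>1$, we compute
the exponent of growth of its best constant.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\E_n)$ be the conditional expectations of a filtration on a
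probability space, and let $1<p<\infty$ and $1\leq q<\infty$. A classical
inequality going back to Stein \cite{St} states that
\begin{equation}\tag{$S_{p,q}$}\label{S}
\Big\|\Big(\sum_{n=1}^N|\E_nx_n|^q\Big)^{1/q}\Big\|_p\leq
C_{p,q}\Big\|\Big(\sum_{n=1}^N|x_n|^q\Big)^{1/q}\Big\|_p
\end{equation}
with a constant independent of $N$. Both sides make sense for operators,
with $|x|=(x^*x)^{1/2}$, and the inequality is still obvious if $p=q$.
Pisier and Xu \cite{PX} proved it for $q=2$. For $q=1$ and positive $x_n$,
it is the dual form of Junge's Doob inequality \cite{J}.

The question of its validity for the other exponents is the subject of
\cite{TM}, where Talebi and Moslehian establish it for positive sequences
when $q\leq2$ and $p\geq q$. This left open the cases $1<p<q<2$ and
$2<q\neq p$. The closest result that we know in these ranges is due to
Carlen and Lieb \cite{CL}: on tuples of positive matrices, the right-hand
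side of \eqref{S} is a convex function for $q\leq2$, but not for
$2<q\neq p$. Convexity concerns a single expectation and the constant $1$,
so it does not decide \eqref{S} in either direction.

We give a complete answer. For $1<p<\infty$, the inequality holds for
positive sequences exactly when $q\leq2$ or $q=p$, and for arbitrary
sequences exactly when $q=2$ or $q=p$. In the other cases the best constant
grows like an explicit power of $N$. The formula for the exponent changes
across the line $\frac1p-\frac1q=\frac12$. Our upper and lower bounds agree
up to a constant off this line, and up to a logarithmic factor on it. At
the end, we extend Qiu's noncommutative L\'epingle--Yor inequality \cite{Q}
to positive sequences and all $q\leq2$.

The facts on noncommutative $L_p$-spaces ($0<p\leq\infty$) and on
distribution functions that we need are in \cite{FK}. Operator monotonicity
and convexity of power functions \cite{B} are used throughout.

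\section{Results}

Let $(\M,\tau)$ be a von Neumann algebra with a normal semifinite faithful
trace. A filtration is an increasing sequence of von Neumann subalgebras
$\M_n$ with $\tau$-preserving conditional expectations $\E_n:\M\to\M_n$.
For $1\leq p,q<\infty$ and $x=(x_1,\dots,x_N)$ in $L_p(\M)$, put
$$\|x\|_{p,q}=\Big\|\Big(\sum_n|x_n|^q\Big)^{1/q}\Big\|_p,\qquad
\delta=\Big|\frac1p-\frac1q\Big|,\qquad
\theta=\min\Big(\frac q2,\frac2q\Big).$$
Unless stated otherwise, $y$ is the sequence $y_n=\E_nx_n$. We write
$K_{p,q}(N)$ for the least $K$ such that $\|y\|_{p,q}\leq K\|x\|_{p,q}$ for
all algebras, filtrations and sequences of length $N$, and $K^+_{p,q}(N)$
for the same constant restricted to positive sequences. The conjugate
exponent of $r$ is $r'$.

We rely on three known inequalities. The first is Junge's \cite{J}: for
$1<r\leq\infty$ and $w\in L_r(\M)^+$, there is $\tilde w\in L_r(\M)^+$ with
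\begin{equation}\label{doob}
\E_nw\leq\tilde w\quad\text{for all }n,\qquad
\|\tilde w\|_r\leq d_r\|w\|_r,
\end{equation}
where $d_r$ depends only on $r$. The second is the Araki--Lieb--Thirring
inequality, proved for von Neumann algebras by Kosaki \cite{K}: for
$x\in\M$ and $a\in\M^+$,
\begin{equation}\label{alt}
\|xa\|_q^q\leq\tau(|x|^qa^q)\quad\text{if }q\geq2,\qquad
\tau(|x|^qa^q)\leq\|xa\|_q^q\quad\text{if }q\leq2.
\end{equation}
For the third, let $\nu(a,t)=\tau\big(1_{(t,\infty)}(|a|)\big)$, so that
$\nu(a+b,t+u)\leq\nu(a,t)+\nu(b,u)$ for $t,u\geq0$. Randrianantoanina
\cite{R} showed that, for an absolute constant $C_0$ and all $t>0$,
\begin{equation}\label{weak}
\nu\Big(\Big(\sum_n|\E_nx_n|^2\Big)^{1/2},t\Big)\leq
\frac{C_0}t\,\|x\|_{1,2}.
\end{equation}

When proving upper bounds, we always assume that $\tau$ is finite and that
the $x_n$ are bounded. The general case follows by compressing with
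$\tau$-finite projections of the smallest algebra of the filtration and by
truncating, since $x\mapsto|x|^q$ is continuous from $L_p$ to $L_{p/q}$
\cite{Ray}.

\begin{thm}\label{pos}
Let $1<p<\infty$ and $1\leq q\leq2$. Then $\sup_NK^+_{p,q}(N)<\infty$.
More precisely,
$$K^+_{p,q}(N)\leq d_{(p/q)'}^{1/q}\quad\text{if }p\geq q,\qquad
K^+_{p,q}(N)\leq d_{p(q-1)/(q-p)}^{1-1/q}\quad\text{if }p<q.$$
\end{thm}

We need to move weights through a conditional expectation. Part (i) of the
next lemma is the monotonicity of a quasi-entropy; we include Petz's
argument \cite{P}.

\begin{lemma}\label{weights}
Assume that $\tau$ is finite. Let $\E:\M\to\N$ be a $\tau$-preserving
conditional expectation, and let $v,a\in\M^+$ be invertible.

{\rm (i)} If $1\leq q\leq2$ and $x\in\M^+$, then
$\tau\big((\E x)^q(\E v)^{1-q}\big)\leq\tau(x^qv^{1-q})$.

{\rm (ii)} If $1<q<\infty$, $\kappa=\max(2,q')$ and
$b=\E(a^\kappa)^{1/\kappa}$, then $\|\E(x)b^{-1}\|_q\leq\|xa^{-1}\|_q$ for
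all $x\in\M$.
\end{lemma}

\begin{proof}
(i) Consider the positive operators $\Delta\xi=x\xi v^{-1}$ on $L_2(\M)$
and $\Delta_0\xi=(\E x)\xi(\E v)^{-1}$ on $L_2(\N)$. The formula
$V\big(h(\E v)^{1/2}\big)=hv^{1/2}$, $h\in\N$, defines an isometry from
$L_2(\N)$ to $L_2(\M)$. For $\xi=h(\E v)^{1/2}$,
$$\langle V\xi,\Delta V\xi\rangle=\tau(h^*xh)=\tau\big(h^*\E(x)h\big)
=\langle\xi,\Delta_0\xi\rangle.$$
Thus $\Delta_0=V^*\Delta V$, and $\Delta_0^q\leq V^*\Delta^qV$ by operator
convexity. Evaluating at the vector $(\E v)^{1/2}$ gives the claim.

(ii) For $h\in\N$, we have
$|\tau(\E(x)b^{-1}h^*)|\leq\|xa^{-1}\|_q\|hb^{-1}a\|_{q'}$. So it is enough
to show that $\|hb^{-1}a\|_{q'}\leq\|h\|_{q'}$. If $q'\leq2$, this follows
from $\E(hb^{-1}a^2b^{-1}h^*)=hh^*$ and the operator concavity of
$t^{q'/2}$. If $q'>2$, put $w=a^{q'}$ and $T_zh=h(\E w)^{-z/2}w^{z/2}$. The
map $T_z$ is isometric for the operator norm when ${\rm Re}\,z=0$, and for
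the $L_2$-norm when ${\rm Re}\,z=1$. By complex interpolation, $T_{2/q'}$
is a contraction from $L_{q'}(\N)$ to $L_{q'}(\M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $x_n\geq0$ and $Y=\sum_ny_n^q$.

\medskip

\noindent{\it Case 1: $p\geq q$.} This is the case treated in \cite{TM}.
As $y_n^q\leq\E_n(x_n^q)$, for $w\in L_{(p/q)'}(\M)^+$ we have
$\tau(Yw)\leq\sum_n\tau(x_n^q\,\E_nw)\leq\tau\big(\tilde w\sum_nx_n^q\big)$.
Duality and \eqref{doob} give the bound.

\medskip

\noindent{\it Case 2: $p<q$.} Let $r=p(q-1)/(q-p)$, which is larger than
$1$ because $p>1$. For $\eps>0$, put
$$S=\Big(\eps+\sum_nx_n^q\Big)^{1/q},\qquad v=S^{p/r}.$$
Then $v^{1-q}=S^{p-q}$ and $\|v\|_r^{q-1}=\|S\|_p^{q-p}$. Let $\tilde v$ be
given by \eqref{doob}. It has a bounded inverse, and
$\tilde v^{1-q}\leq(\E_nv)^{1-q}$ as $0<q-1\leq1$. By Lemma
\ref{weights}~(i),
$$\tau(Y\tilde v^{1-q})\leq\sum_n\tau\big(y_n^q(\E_nv)^{1-q}\big)
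\leq\sum_n\tau(x_n^qS^{p-q})\leq\|S\|_p^p.$$
Since $\frac qp=1+\frac{q-1}r$, the H\"older inequality yields
\begin{equation}\label{hold}
\|Y\|_{p/q}\leq\big\|\tilde v^{\frac{q-1}2}\big\|_{\frac{2r}{q-1}}^2
\big\|\tilde v^{\frac{1-q}2}Y\tilde v^{\frac{1-q}2}\big\|_1
=\|\tilde v\|_r^{q-1}\,\tau(Y\tilde v^{1-q}).
\end{equation}
Hence $\|y\|_{p,q}^q\leq d_r^{q-1}\|S\|_p^q$, and we let $\eps\to0$.
\end{proof}

We now turn to $q>2$ and to sequences that are not positive.

\begin{thm}\label{growth}
Let $1<p<\infty$, $1\leq q<\infty$ and
$$\gamma=\max\Big(\delta(1-\theta),\ \frac1p-\frac2q\Big).$$
There are $c,C>0$, depending only on $p$ and $q$, such that for all
$N\geq1$
$$cN^\gamma\leq K_{p,q}(N)\leq
\begin{cases}
CN^\gamma&\text{if }\frac1p-\frac1q\neq\frac12,\\[2pt]
CN^\gamma(1+\log N)^{1/p}&\text{if }\frac1p-\frac1q=\frac12.
\end{cases}$$
If $q\geq2$, the same bounds hold for $K^+_{p,q}(N)$.
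\end{thm}

Note that $\gamma=\delta(1-\theta)$ when $\frac1p-\frac1q\leq\frac12$, and
$\gamma=\frac1p-\frac2q$ when $\frac1p-\frac1q\geq\frac12$. The latter
condition forces $q>2$.

\begin{proof}[Proof of the upper bound]
There is nothing to prove if $p=q$. Otherwise, let $s=1/\delta$ and
$$\beta=\Big(\sum_n\|x_n\|_p^{\min(p,q)}\Big)^{1/\min(p,q)}.$$
The functional $a\mapsto\tau(a^{p/q})$ on $\M^+$ is superadditive if $p>q$
and concave if $p<q$. In both cases we obtain
\begin{equation}\label{beta}
\beta\leq N^\delta\|x\|_{p,q}.
\end{equation}
In the first two cases below, we show that
\begin{equation}\label{goal}
\|y\|_{p,q}\leq C\beta^{1-\theta}\|x\|_{p,q}^\theta,
\end{equation}
which is enough by \eqref{beta}.

\medskip

\noindent{\it Case 1: $p>q$.} Here $\frac1q=\frac1p+\frac1s$. Let
$w\in\M^+$ with $\|w\|_{s/q}\leq1$, and put $a_n=(\E_nw)^{1/q}$. As
$a_n\in\M_n$,
$$\|a_n\|_s\leq1,\qquad\tau(|y_n|^qw)=\tau(|y_n|^qa_n^q),\qquad
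\|y_na_n\|_q\leq\|x_na_n\|_q.$$
If $q\geq2$, the H\"older inequality and \eqref{alt} give
\begin{align*}
\tau(|y_n|^qa_n^q)&=\big\||y_n|^{\frac q2-1}\,(|y_n|a_n)\,
a_n^{\frac q2-1}\big\|_2^2\\
&\leq\|x_n\|_p^{q-2}\|x_na_n\|_q^2
\leq\|x_n\|_p^{q-2}\,\tau(|x_n|^qa_n^q)^{2/q}.
\end{align*}
If $q\leq2$, we use them in the opposite order:
\begin{align*}
\tau(|y_n|^qa_n^q)\leq\|x_na_n\|_q^q
&=\big\||x_n|^{1-\frac q2}\,\big(|x_n|^{\frac q2}a_n^{\frac q2}\big)\,
a_n^{1-\frac q2}\big\|_q^q\\
&\leq\|x_n\|_p^{q(1-q/2)}\,\tau(|x_n|^qa_n^q)^{q/2}.
\end{align*}
In either case
$\tau(|y_n|^qw)\leq\|x_n\|_p^{q(1-\theta)}\tau(|x_n|^q\tilde w)^\theta$.
Summing over $n$,
$$\tau\Big(w\sum_n|y_n|^q\Big)\leq
\beta^{q(1-\theta)}\big(d_{s/q}\|x\|_{p,q}^q\big)^\theta.$$
Since $s/q=(p/q)'$, the supremum over $w$ gives \eqref{goal}.

\medskip

\noindent{\it Case 2: $0<\frac1p-\frac1q<\frac12$.} Now
$\frac1p=\frac1q+\frac1s$. We use one-sided factorizations, as in the
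asymmetric spaces of Junge and Parcet \cite{JP}. For $a\in L_s(\M)^+$ with
bounded inverse, let
$$[x]_a=\|a\|_s\Big(\sum_n\|x_na^{-1}\|_q^q\Big)^{1/q}.$$
We claim that for each invertible $a\in\M^+$, there is $b\in L_s(\M)^+$
with bounded inverse such that
\begin{equation}\label{transfer}
[y]_b\leq C[x]_a.
\end{equation}
Let $\kappa=\max(2,q')$. We have $s>2$ by assumption and $s>q'$ because
$p>1$. So \eqref{doob} applies to $w=a^\kappa$ in $L_{s/\kappa}$. Put
$b=\tilde w^{1/\kappa}$ and $b_n=(\E_nw)^{1/\kappa}$. Then
$\|b\|_s\leq d_{s/\kappa}^{1/\kappa}\|a\|_s$, and $b_n^2\leq b^2$ as
$\kappa\geq2$. Therefore
$\|y_nb^{-1}\|_q\leq\|y_nb_n^{-1}\|_q\leq\|x_na^{-1}\|_q$ by Lemma
\ref{weights}~(ii), which proves the claim.

To choose $a$, fix $\eps>0$ and let $S=(\eps+\sum_n|x_n|^q)^{1/q}$.

\smallskip

{\it Case 2.a: $q\geq2$.} Take $a=S^{p/s}$. By \eqref{alt},
$\sum_n\|x_na^{-1}\|_q^q\leq\tau(S^p)$, so $[x]_a\leq\|S\|_p$. With $b$ as
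in \eqref{transfer} and $z_n=y_nb^{-1}$,
$$\sum_n|y_n|^q=b\Big(\sum_nz_n^*|y_n^*|^{q-2}z_n\Big)b.$$
Define $t$ by $\frac1t=\frac2q+\frac{q-2}p$, so that $t\leq1$ and
$\frac qp=\frac2s+\frac1t$. The H\"older inequality and the subadditivity
of $\|\cdot\|_t^t$ give
$$\|y\|_{p,q}^q\leq
\|b\|_s^2\Big(\sum_n\|z_n\|_q^{2t}\|y_n\|_p^{(q-2)t}\Big)^{1/t}
\leq[y]_b^2\,\beta^{q-2}.$$
We get \eqref{goal} from \eqref{transfer} as $\eps\to0$.

\smallskip

{\it Case 2.b: $q<2$.} Let $g_n=x_nS^{(p-q)/2}$, and define $m$ and
$\alpha$ by
$$\frac1m=\frac{1-\theta}p+\frac12,\qquad
\alpha=\frac1m-\frac1q=(1-\theta)\delta\in\Big(0,\frac12\Big).$$
From
$\|g_n\|_m\leq\|x_n\|_p^{1-\theta}\big\||x_n|^{q/2}S^{(p-q)/2}\big\|_2$, we
deduce
\begin{equation}\label{gn}
\Big(\sum_n\|g_n\|_m^m\Big)^{1/m}\leq\beta^{1-\theta}\|S\|_p^{p/2}.
\end{equation}
Put $G=\eps+\sum_n|g_n|^m$ and $a=\big|G^\alpha S^{(q-p)/2}\big|$. As
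$|g_n|^{2m\alpha}\leq G^{2\alpha}$, the operator
$|g_n|^{m\alpha}G^{-\alpha}$ is a contraction. Hence
$$\|x_na^{-1}\|_q=\|g_nG^{-\alpha}\|_q\leq\big\||g_n|^{m/q}\big\|_q
=\|g_n\|_m^{m/q}.$$
Moreover $\frac1s=\alpha+\frac{q-p}{2p}$, so
$\|a\|_s\leq\tau(G)^\alpha\|S\|_p^{(q-p)/2}$. Thus
$[x]_a\leq\tau(G)^{1/m}\|S\|_p^{(q-p)/2}$. By \eqref{gn}, the upper limit
of this quantity as $\eps\to0$ is at most
$\beta^{1-\theta}\|x\|_{p,q}^\theta$. On the other hand, by the H\"older
inequality and \eqref{alt},
$$\|y\|_{p,q}^q\leq\|b\|_s^q\sum_n\tau(|y_n|^qb^{-q})\leq[y]_b^q,$$
and \eqref{goal} again follows from \eqref{transfer}.

\medskip

\noindent{\it Case 3: $\frac1p-\frac1q\geq\frac12$.} Here \eqref{doob} is
no longer available in $L_{s/2}$, and we estimate distribution functions
instead. Let $\frac1r=\frac12+\frac1q$, so that $1<p\leq r<2<q$. Put
$$T=\Big(\frac1N\sum_n|x_n|^q\Big)^{1/q},\qquad Y=\sum_n|y_n|^q,\qquad
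D=N^{1/(2-p)}.$$
By operator concavity,
\begin{equation}\label{T}
\sum_n|x_n|^2\leq NT^2,\qquad
\sum_n\|y_n\|_p^p\leq\sum_n\|x_n\|_p^p\leq N\|T\|_p^p.
\end{equation}

Fix $\lambda>0$ and let $t=\lambda^{q/2}N^{-1/2}$. Let $e_1,e_2,e_3$ be the
spectral projections of $T$ for the intervals $(\lambda,\infty)$,
$(\lambda/D,\lambda]$ and $[0,\lambda/D]$, and let
$$c_n=|y_n^*|^{\frac q2-1}1_{[0,\lambda]}(|y_n^*|)\in\M_n.$$
For $j=1,2,3$, denote by $\xi_j$ and $\eta_j$ the columns in $M_N(\M)$ with
entries $c_nx_ne_j$ and $\E_n(c_nx_ne_j)$ respectively. The column
$\eta_1+\eta_2+\eta_3$ has entries $c_ny_n$, and
$|c_ny_n|^2=|y_n|^q1_{[0,\lambda]}(|y_n|)$. So the support of
$Y-\sum_n|c_ny_n|^2$ has trace at most $\sum_n\nu(y_n,\lambda)$, and
\begin{equation}\label{split}
\nu(Y,9t^2)\leq\sum_n\nu(y_n,\lambda)+\sum_{j=1}^3\nu(\eta_j,t).
\end{equation}

By \eqref{T}, $|\xi_j|^2\leq\lambda^{q-2}NT^2e_j$. We use \eqref{weak} for
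$j=1$ and the inequality $\|\eta_3\|_2\leq\|\xi_3\|_2$ for $j=3$:
$$\nu(\eta_1,t)\leq C_0N\lambda^{-1}\tau(Te_1),\qquad
\nu(\eta_3,t)\leq N^2\lambda^{-2}\tau(T^2e_3).$$
For $j=2$, set
$$A=\frac1{N\lambda^q}\sum_n\tau\big(|y_n|^q1_{[0,\lambda]}(|y_n|)\big),
\qquad B=\lambda^{-r}\tau(T^re_2),$$
and write $x_ne_2=z_nT^{r/2}e_2$ with $z_n=x_nT^{-r/2}e_2$. Since
$q(1-r/2)=r$, \eqref{alt} gives $\sum_n\|z_n\|_q^q\leq N\lambda^rB$. Since
$r'=2q/(q-2)$, we also have $\sum_n\|c_n\|_{r'}^{r'}=N\lambda^qA$. Using
$\frac1{r'}+\frac1q=\frac12$,
$$\|\xi_2\|_1\leq\Big(\sum_n\|c_nz_n\|_2^2\Big)^{1/2}\|T^{r/2}e_2\|_2
\leq N^{1/2}\lambda^{q/2}A^{1/r'}B^{1/r}.$$
Hence $\nu(\eta_2,t)\leq C_0N(A+B)$ by \eqref{weak}.

We integrate \eqref{split} against $p\lambda^{p-1}{\rm d}\lambda$. The
left-hand side becomes $(N/9)^{p/q}\|y\|_{p,q}^p$. By \eqref{T} and the
choice of $D$, the right-hand side is at most
$$N\|T\|_p^p\Big(1+\frac{C_0p}{p-1}+\frac p{2-p}+\frac{C_0p}{q-p}
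+C_0p\int_1^Du^{p-r-1}{\rm d}u\Big).$$
The last integral is at most $1/(r-p)$ if $p<r$, and equals
$(\log N)/(2-p)$ if $p=r$. As $\|T\|_p=N^{-1/q}\|x\|_{p,q}$, this is the
required bound.
\end{proof}

\begin{proof}[Proof of the lower bound]
The constants are at least $1$ and nondecreasing in $N$. So we may assume
$q\notin\{2,p\}$ and use sequences of length $2N$, indexed by pairs
$(n,\pm)$. We take for $\M$ the algebra of random matrices on $\bC^{N+1}$
over a finite probability space, with the trace $\bE\,{\rm Tr}$. Each
conditional expectation is the ordinary expectation $\bE$. Let
$u_0,\dots,u_N$ be the canonical basis of $\bC^{N+1}$, and write
$P_\xi=\xi\xi^*$ for a vector $\xi$.

\medskip

\noindent{\it The exponent $\delta(1-\theta)$.} Let $(f_n,g_n)=(u_0,u_n)$
if $p<q$, and $(f_n,g_n)=(u_n,u_0)$ if $p>q$. With $\eps=N^{-\delta}$ and
$\rho=N^{1/\max(p,q)}$, we have in both cases
$$\Big\|\Big(\sum_nP_{f_n}\Big)^{1/q}\Big\|_p=\rho,\qquad
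\Big\|\Big(\sum_nP_{g_n}\Big)^{1/q}\Big\|_p=\frac\rho\eps.$$
Let $(f,g)$ be the canonical basis of $\bC^2$. Suppose that $X$ is a random
$2\times2$ matrix, taking finitely many values, such that
$$\langle f,|X|^qf\rangle\leq1,\qquad\langle g,|X|^qg\rangle\leq\eps^q,$$
and put $\sigma=\langle g,|\bE X|^qg\rangle$. Let $J_{n,\pm}$ be the
isometry sending $f$ to $f_n$ and $g$ to $\pm g_n$. Define
$x_{n,\pm}=J_{n,\pm}X_{n,\pm}J_{n,\pm}^*$, where the $X_{n,\pm}$ are
independent copies of $X$. A positive $2\times2$ matrix is at most twice
its diagonal, and the off-diagonal entries of $|y_{n,+}|^q$ and
$|y_{n,-}|^q$ cancel. Thus
$$\sum_{n,\pm}|x_{n,\pm}|^q\leq4\sum_n(P_{f_n}+\eps^qP_{g_n}),\qquad
\sum_{n,\pm}|y_{n,\pm}|^q\geq2\sigma\sum_nP_{g_n}.$$
It follows that $\|x\|_{p,q}\leq8\rho$ and
$\|y\|_{p,q}\geq\sigma^{1/q}\rho/\eps$. It remains to find $X$ with
$\sigma^{1/q}\geq c\,\eps^\theta$.

If $q<2$, let $\xi_\pm=(1-\eps^q)^{1/2}f\pm\eps^{q/2}g$, and let $X$ be
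$f\xi_+^*$ or $g\xi_-^*$ with probability $\frac12$. Then
$|X|^q=P_{\xi_\pm}$ and $|\bE X|^2=\frac12{\rm diag}(1-\eps^q,\eps^q)$, so
$\sigma^{1/q}=\eps^{q/2}/\sqrt2$.

If $q>2$, let $X$ be $P_f$ or $\frac\eps2P_{f+g}$ with probability
$\frac12$. This $X$ is positive and satisfies our assumptions. The matrix
$$2\,\bE X=\begin{pmatrix}1+\eps/2&\eps/2\\ \eps/2&\eps/2\end{pmatrix}$$
has its largest eigenvalue $\mu$ in $[1,2]$, with a unit eigenvector
$(v_1,v_2)$ whose entries are nonnegative. From
$\mu v_2=\frac\eps2(v_1+v_2)$ we get $v_2\geq\eps/4$. Hence
$\sigma\geq2^{-q}\eps^2/16$.

\medskip

\noindent{\it The exponent $\frac1p-\frac2q$.} Let $\omega$ be uniform on
$\{1,\dots,N\}$ and $\zeta=e^{2i\pi/N}$. Consider the random projections
$$x_{n,\pm}=\tfrac12P_{u_0\pm\zeta^{n\omega}u_\omega}.$$
Their sum is $N(P_{u_0}+P_{u_\omega})$, so $\|x\|_{p,q}=2^{1/p}N^{1/q}$.
The vectors $h_n=N^{-1/2}\sum_{k=1}^N\zeta^{nk}u_k$ form an orthonormal
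basis of $u_0^\perp$, and
$$2y_{n,\pm}=P_{u_0\pm h_n/\sqrt N}+\frac1N(1-P_{u_0}-P_{h_n}).$$
The two terms have orthogonal supports, and the first has rank one and norm
at least $1$. So $(2y_{n,\pm})^q\geq P_{u_0\pm h_n/\sqrt N}$, and
$$\sum_{n,\pm}(2y_{n,\pm})^q\geq2NP_{u_0}+\frac2N(1-P_{u_0}).$$
This gives $\|y\|_{p,q}\geq\frac12N^{1/p-1/q}$, and therefore
$K^+_{p,q}(2N)\geq\frac14N^{1/p-2/q}$.
\end{proof}

\begin{rk}\label{ex}{\rm
The examples also work for $p=1$. In the first family the $x_{n,\pm}$ are
independent. After relabelling them $x_1,\dots,x_{2N}$, we can therefore
write $y_k=\E_{k-1}x_k$, where $\M_k$ consists of the random matrices
depending only on $x_1,\dots,x_k$.}
\end{rk}

\begin{rk}{\rm
When $\frac1p-\frac1q=\frac12$, Theorem \ref{growth} gives the exponent
$\gamma$, but we have not determined the exact order of
$K_{p,q}(N)/N^\gamma$.}
\end{rk}

\begin{cor}
Let $1\leq p,q<\infty$. The inequality \eqref{S} holds for all filtrations
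and all positive sequences if and only if $p=q$, or $p>1$ and $q\leq2$. It
holds for all filtrations and all sequences if and only if $p=q$, or $p>1$
and $q=2$.
\end{cor}

\begin{proof}
For $p>1$, combine Theorems \ref{pos} and \ref{growth}, noting that
$\gamma=0$ exactly when $q\in\{2,p\}$. The case $p=q=1$ is obvious. For
$p=1<q$, the inequality already fails for the dyadic filtration of $[0,1]$:
if all $x_n$ equal $2^N1_{[0,2^{-N}]}$, then $\|x\|_{1,q}=N^{1/q}$ while
$\|y\|_{1,q}\geq\|\max_ny_n\|_1\geq N/2$.
\end{proof}

The endpoint $p=1$ can be recovered for adapted sequences. The next
corollary gives Qiu's constant $2$ at $q=2$ \cite{Q}. Its proof uses the
classical device of taking the partial sums as weights.

\begin{cor}
Let $1\leq q\leq2$, let $(\M_n)_{n\geq0}$ be a filtration, and let
$x_n\in L_1(\M_n)^+$ for $1\leq n\leq N$. Then
$$\Big\|\Big(\sum_n(\E_{n-1}x_n)^q\Big)^{1/q}\Big\|_1\leq
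q^{1/q}\,2^{1-1/q}\Big\|\Big(\sum_nx_n^q\Big)^{1/q}\Big\|_1.$$
For $q>2$, no such inequality holds with a constant independent of $N$.
\end{cor}

\begin{proof}
The last assertion follows from Remark \ref{ex}, and the case $q=1$ is
trivial. Let $1<q\leq2$ and $Y=\sum_n(\E_{n-1}x_n)^q$. For $\eps>0$, the
operators $S_n=(\eps+\sum_{k\leq n}x_k^q)^{1/q}\in\M_n$ increase with $n$.
Put
$$\tilde v=S_N+\sum_n\E_{n-1}(S_n-S_{n-1}).$$
Then $\|\tilde v\|_1\leq2\tau(S_N)$ and
$\E_{n-1}S_n=S_{n-1}+\E_{n-1}(S_n-S_{n-1})\leq\tilde v$. The concave
functional $a\mapsto\tau(a^{1/q})$ lies below its tangent at $S_n^q$, which
gives $\tau(x_n^qS_n^{1-q})\leq q\,\tau(S_n-S_{n-1})$. By Lemma
\ref{weights}~(i),
$$\tau(Y\tilde v^{1-q})\leq
\sum_n\tau\big((\E_{n-1}x_n)^q(\E_{n-1}S_n)^{1-q}\big)
\leq\sum_n\tau(x_n^qS_n^{1-q})\leq q\,\tau(S_N).$$
Now \eqref{hold} with $p=r=1$ gives
$\|Y\|_{1/q}\leq q\,2^{q-1}\tau(S_N)^q$, and we let $\eps\to0$.
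\end{proof}

\end{document}
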